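\documentclass[onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\mm}{\hat m^2}
\newcommand{\cs}{\slashed c}

\begin{document}

\title{$Z$-pole observables in an effective theory: the $Zb\bar b$ vertex at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four-quark operators of the third generation shift the $Zb\bar b$ couplings
through top loops, and one of them has been proposed as the origin of the
LEP discrepancy in the bottom forward-backward asymmetry. These shifts are
known at one loop, while the renormalization group fixes their two-loop
logarithms. We obtain the complete two-loop shifts, constant terms included,
for all nine operators that contribute. The results are analytic and hold
for any Higgs mass in the limit of vanishing electroweak gauge couplings.
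For the right-chiral top--bottom operator, the two-loop terms reduce the
effect by 14--23\% for new physics at 1--3~TeV. For Wilson coefficients of
$1~{\rm TeV}^{-2}$, the constants alone change $R_b$ by up to
$3.5\times10^{-6}$, comparable to the precision projected for FCC-ee.
\end{abstract}

\maketitle

\section{Introduction}

The couplings of the $b$ quark to the $Z$ are fixed mainly by two
measurements~\cite{lep},
\be
R_b=0.21629\pm0.00066\,,\qquad A^b_{FB}=0.0992\pm0.0016\,.
\ee
The first agrees with the Standard Model (SM), whereas the second lies more
than two standard deviations below it. We write the vertex as
\be
\frac{g}{\cos\theta_W}\,Z_\mu\,\bar b\gamma^\mu
\left[(g_L^b+\delta g_L^b)P_L+(g_R^b+\delta g_R^b)P_R\right]b\,,
\ee
where $g_L^b\simeq-0.423$ and $g_R^b\simeq0.077$, and $\delta g^b_{L,R}$ are
the flavour-specific effects of new physics. The asymmetry is accommodated
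by~\cite{batell}
\be
\delta g_R^b=0.016\pm0.005\,.
\label{fit}
\ee
This fit predates a revision of the SM value of $R_b$, and we use it only as
a benchmark. A second solution, which reverses the sign of $g_R^b$, has
since been excluded at dimension six by $Zh$ production~\cite{dermisek}.

Choudhury, Kundu and Saha~\cite{cks} showed that Eq.~(\ref{fit}) can arise at
one loop from the operator
\be
{\cal O}^t_{RR}=\frac{\xi}{\Lambda^2}\,
(\bar t_R\gamma_\mu t_R)(\bar b_R\gamma^\mu b_R)\,.
\label{ORR}
\ee
The one-loop $Z$-pole observables are now available for all dimension-six
operators~\cite{hst,dg,bp}. At two loops, Haisch and Schnell~\cite{hs}
computed the effect of third-generation four-quark operators on the oblique
parameters and on flavour-changing amplitudes, while keeping $Z\to b\bar b$
at one loop. More recently, the one-loop anomalous dimensions~\cite{jmt}
have been extended to two loops~\cite{bft} and applied to precision
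observables~\cite{bgt,mor}. This led to the next-to-leading-logarithmic
(NLL) predictions of Haisch and Stefanek~\cite{nll}.

The renormalization group does not determine the constant terms of the
two-loop $Zb\bar b$ vertex and, to our knowledge, this vertex has not been
calculated. For a four-quark operator the one-loop term is the leading one,
so these constants belong to the first correction. For several operators the
one-loop term vanishes, and they belong to the leading order itself.

Here we calculate both $\delta g_L^b$ and $\delta g_R^b$ at two loops. We set
$m_b=0$ and work in the gaugeless limit, in which the $Z$ is an external
field and only the strong, top Yukawa and Higgs self-interactions are kept.
This is the limit in which the corresponding SM corrections were first
obtained~\cite{barbieri}, and it gives the leading term in $M_Z^2/m_t^2$.

The plan is as follows. In Sec.~\ref{sec:ops} we list the operators, state
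the result and apply it to ${\cal O}^t_{RR}$. Section~\ref{sec:Rb} deals with
$R_b$ at a future $Z$ factory, and Sec.~\ref{sec:concl} concludes. The
derivation and its checks are given in the Appendix.

\section{Four-quark operators}
\label{sec:ops}

Let $q=(t_L,b_L)$. We add $\sum_iC_i{\cal O}_i$ to the SM Lagrangian, in the
basis of Refs.~\cite{topwg,hs}:
\begin{align}
{\cal O}^1_{QQ}&=\tfrac12(\bar q\gamma_\mu q)(\bar q\gamma^\mu q),&
{\cal O}^1_{Qt}&=(\bar q\gamma_\mu q)(\bar t_R\gamma^\mu t_R),&
{\cal O}_{tt}&=(\bar t_R\gamma_\mu t_R)(\bar t_R\gamma^\mu t_R),\nonumber\\
{\cal O}^1_{Qb}&=(\bar q\gamma_\mu q)(\bar b_R\gamma^\mu b_R),&
{\cal O}^1_{tb}&=(\bar t_R\gamma_\mu t_R)(\bar b_R\gamma^\mu b_R).
\end{align}
The octets ${\cal O}^8_{QQ,Qt,Qb,tb}$ have a colour generator $T^A$ in each
current. No other third-generation four-quark operator contributes at this
order, since $(\bar b_R\gamma_\mu b_R)^2$ gives only scaleless graphs and the
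scalar operators need a factor of $m_b$.

The $C_i$ are $\overline{\rm MS}$ coefficients at a scale $\mu$, at which all
other dimension-six coefficients are set to zero. We use an anticommuting
$\gamma_5$ and read closed loops starting from the four-quark
vertex~\cite{kks,bft}. The evanescent operators are defined in
Eqs.~(\ref{evan}) and (\ref{calT}). The running parameters $y$ and
$m=yv/\sqrt2$ are those that reproduce the measured top pole mass within the
SM, with $v$ the minimum of the loop-corrected potential. We abbreviate
\be
\mm=\frac{m^2}{16\pi^2},\quad a_s=\frac{C_F\alpha_s}{4\pi},\quad
a_t=\frac{y^2}{16\pi^2},\quad L=\ln\frac{\mu^2}{m^2},\quad
r=\frac{m_h^2}{m^2},\quad C_i^+=C_i^1+C_FC_i^8\,,
\ee
with $N_C=3$ and $C_F=4/3$. Through two loops, the shifts are
\begin{align}
\delta g_R^b&=\mm\Big\{N_C\,(C^1_{Qb}-C^1_{tb})\,{\cal F}
+\tfrac32a_s\big(C^8_{tb}\,{\cal G}_++C^8_{Qb}\,{\cal G}_-\big)\Big\},
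\label{gR}\\
\delta g_L^b&=\mm\Big\{N_C\,(C^1_{QQ}-C^1_{Qt})\,{\cal F}
-\tfrac32a_s\big(C^8_{QQ}\,{\cal G}_++C^8_{Qt}\,{\cal G}_-\big)
+\tfrac12a_t\,{\cal H}\Big\},
\label{gL}
\end{align}
where
\begin{align}
{\cal F}&=L+a_s\Big(3L^2-L+\frac14\Big)
+a_t\Big[-\frac32L^2+\frac{r-6}4L+\frac r4(1-\ln r)
+\frac34\Phi(r)-\frac{\pi^2}6\Big],
\label{calF}\\
{\cal G}_+&=L^2+\frac{11}3L+\frac74\,,\qquad
{\cal G}_-=L^2-\frac13L+\frac74\,,
\label{calG}\\
{\cal H}&=C^+_{QQ}\Big(-\frac52L^2+\frac72L-\frac{17}8+\frac{\pi^2}2\Big)
+C^+_{Qt}\Big(3L^2+5L+\frac{19}4-\frac{\pi^2}3\Big)\nonumber\\
&\quad+C_{tt}\,(-2L^2+5L+1)
-N_C\,(C^1_{QQ}-2C^1_{Qt}+2C_{tt})\Big(L^2-\frac L2\Big),
\label{calH}
\end{align}
and
\be
\Phi(r)=-r\int_0^1\!dz\,\frac{\ln[rz(1-z)]}{1-rz(1-z)}
=4\sqrt{\frac r{4-r}}\;{\rm Cl}_2\Big(2\arcsin\frac{\sqrt r}2\Big).
\label{Phi}
\ee
The last form~\cite{dt} holds for $r<4$.

Equations~(\ref{gR})--(\ref{calH}) are our main result. The first term of
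${\cal F}$ is the heavy-top limit of the result of Ref.~\cite{cks}. The
two-loop logarithms are the part accessible to the renormalization group,
and the constants go beyond it. Some ingredients of the constants have
appeared in other amplitudes. The $a_s$ term of ${\cal F}$ is the known
axial-current correlator at zero momentum~\cite{kniehl}. A subset of the
graphs in ${\cal H}$, including all those of ${\cal O}_{tt}$, also occurs in
$b\to sZ$~\cite{hs}. In the Appendix we reproduce all three heavy-top
constants of that amplitude, as well as the logarithms printed in
Ref.~\cite{nll} for ${\cal O}_{tt}$.

We now specialize to Eq.~(\ref{ORR}), so that $C^1_{tb}=\xi/\Lambda^2$, and
take $\mu=\Lambda$ as in Ref.~\cite{cks}. Without tadpoles, the running mass
is related to the pole mass $M_t$ by~\cite{hk}
\be
\frac{m^2}{M_t^2}=1-a_s(6L+8)+a_t\Big(\frac32L+\frac12+\Omega\Big),\qquad
\Omega=-\int_0^1\!dz\,(1+z)\ln\big[(1-z)^2+rz\big].
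\ee
We take $M_t=172.6$~GeV, $m_h=125.2$~GeV, $v=246.2$~GeV, $\alpha_s=0.108$ and
$\sin^2\theta_W=0.231$. These give $a_s=0.01146$, $a_t=0.00622$, $\Phi=1.509$
and $\Omega=0.882$. With $L$ now standing for $\ln(\Lambda^2/M_t^2)$,
\be
\delta g_R^b=-\frac{3\,\xi M_t^2}{16\pi^2\Lambda^2}\,K\,,\qquad
K=L+\Delta_Z-a_s\Big(3L^2+3L-\frac{33}4\Big)-a_t\,(1.49L+1.68)\,.
\label{K}
\ee
Here we have restored the one-loop power correction. Expanding the function
${\cal J}$ of Ref.~\cite{cks} in $w=M_Z^2/M_t^2$ gives
$\Delta_Z\simeq w/6+w^2/60-\frac49\,w\,(L+w/5)\sin^2\theta_W$.

\begin{table}[h]
\begin{tabular}{c|cc|cc}
\hline
$\Lambda$ (TeV)&$K$, one loop&$K$, two loops&$\xi$, one loop&$\xi$, two loops\\
\hline
1&3.46&2.97&$-8.2$&$-9.5$\\
2&4.81&3.85&$-24$&$-29$\\
3&5.59&4.31&$-45$&$-59$\\
\hline
\end{tabular}
\caption{The factor $K$ of Eq.~(\ref{K}) and the coupling needed for
$\delta g_R^b=0.016$.}
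\label{tab}
\end{table}

As Table~\ref{tab} shows, the two-loop terms weaken the effect by 14--23\%.
The perturbativity criterion $|\xi|<4\pi$ of Ref.~\cite{cks} then allows the
central value of Eq.~(\ref{fit}) only for $\Lambda<1.19$~TeV, as against
$1.34$~TeV at one loop. The reduction comes from the logarithms. The constant
in ${\cal F}$ turns out to be only $0.001$, so there is no sizable two-loop
threshold correction to offset it. The leading three-loop QCD logarithm,
$\frac{45}4a_s^2L^3$, follows from the running of $m^2$ and amounts to 2--6\%
of $K$. For better accuracy one should evolve the coefficients to
$\mu\simeq m$ and apply Eq.~(\ref{gR}) there, adding the operators generated
on the way.

\subsection{Other operator choices}

According to Eq.~(\ref{gR}), ${\cal O}^1_{Qb}$ acts just like
${\cal O}^1_{tb}$ with the opposite sign. Their sum, in which $b_R$ couples to
a conserved current, therefore has no effect of order $m_t^2$ even at two
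loops. The octets behave differently, since their double logarithms add.
They are nevertheless far too weak to explain the asymmetry. At
$\mu=1$~TeV, $C^8_{tb}=1~{\rm TeV}^{-2}$ gives only
$\delta g_R^b\simeq9\times10^{-5}$.

The singlet term of Eq.~(\ref{gR}) relies only on $b_R$ having no Yukawa
coupling. If $b_R$ is replaced in the two singlet operators by any chiral
lepton or light quark $f$, then
\be
\delta g^f=N_C\,\mm\,(C^1_{Qf}-C^1_{tf})\,{\cal F}\,.
\ee
This covers the isosinglet $\bar\tau\tau\bar tt$ operators suggested in
Ref.~\cite{cks} in connection with $A^\tau_{FB}$.

\section{$R_b$ at a $Z$ factory}
\label{sec:Rb}

The vertex corrections change $R_b$ by
\be
\delta R_b=2R_b(1-R_b)\,
\frac{g_L^b\,\delta g_L^b+g_R^b\,\delta g_R^b}{(g_L^b)^2+(g_R^b)^2}
\simeq-0.77\,\delta g_L^b+0.14\,\delta g_R^b\,.
\ee
At $\mu=m$ all logarithms vanish in Eqs.~(\ref{gR}) and (\ref{gL}). What
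remains is the term to be added to an NLL prediction matched at that scale.
With the inputs given above and the $C_i$ in ${\rm TeV}^{-2}$, it is
\be
10^6\,\delta R_b\simeq-1.7\,C^1_{QQ}+2.7\,C^8_{QQ}-0.2\,C^1_{Qt}
+3.5\,C^8_{Qt}-0.5\,C_{tt}+0.8\,(C^8_{tb}+C^8_{Qb})
+0.1\,(C^1_{Qb}-C^1_{tb})\,.
\ee
This is negligible for LEP. The uncertainty projected for FCC-ee, however,
is $3.5\times10^{-6}$ with optimistic progress in SM theory, and
$0.39\times10^{-6}$ from experiment alone~\cite{bgt}. At that level the
constants matter for coefficients of order $1~{\rm TeV}^{-2}$. Like any
$\overline{\rm MS}$ matching terms they depend on the scheme, and must be
combined with coefficients defined in the same one.

\section{Conclusion}
\label{sec:concl}

We have derived the two-loop corrections to both $Zb\bar b$ couplings from
all third-generation four-quark operators in the gaugeless limit. Together
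with the oblique corrections of Ref.~\cite{hs}, they supply the two-loop
effects of these operators on the $Z$-pole observables at leading power in
the top mass. An explanation of $A^b_{FB}$ by ${\cal O}^t_{RR}$ needs a larger
coupling, or a lower scale, than the one-loop calculation indicates.

Two pieces remain to be calculated. The first is the set of two-loop
constants of relative order $M_Z^2/m_t^2\simeq0.3$. The second is the
three-loop anomalous dimensions, which are needed along with our result for a
full resummation beyond NLL.

\appendix

\section{Analytic Expressions}

\subsection{Method}

At leading power in $M_Z^2/m^2$ the $Z$ can be taken to be a constant field.
Gluons softer than the top mass dress $\delta g^b_{L,R}$ just as they dress
the SM couplings, and are not part of the matching. We work in
$d=4-2\ep$ Euclidean dimensions, where the Yukawa and four-quark terms of the
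Lagrangian are
\be
y\,(\phi^0\,\bar t_Lt_R+\phi^-\,\bar b_Lt_R+{\rm h.c.})-\sum_iC_i{\cal O}_i\,,
\qquad \phi^0=(v+h+i\chi)/\sqrt2\,.
\ee
A constant $Z$ shifts each momentum by $2c\,(T_3-Q\sin^2\theta_W)$, where
$c_\mu=-gZ_\mu/(2\cos\theta_W)$. The phases of $t$, $b_L$ and $b_R$ can be
rotated independently, provided $\phi^-$ is rotated to compensate. We use
rotations linear in the coordinates to remove the shift from $t_R$, $b_L$,
$b_R$ and $\phi^\pm$. Only $t_L$ and $\phi^0$ are then shifted, both by $+c$.
If the self-energy of $b_L$ or $b_R$ at small momentum $\ell$ is
$iz\slashed\ell+i\sigma\cs$, the correction to its coupling is
\be
\delta g=\frac{\sigma}{2(1+z)}\,.
\label{master}
\ee
All graphs thus reduce to vacuum integrals.

We set $m=1$ inside integrals and write $D_p=p^2+1$. To first order in $c$,
and with chiral projectors understood, the propagators
$S_{XY}=\langle t_X\bar t_Y\rangle$ are
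\be
S_{RR}=-i\Big(\frac{\slashed p}{D_p}+\frac{\cs}{D_p^2}\Big),\quad
S_{LL}=-i\Big(\frac{\slashed p}{D_p}-\frac{\slashed p\cs\slashed p}{D_p^2}\Big),\quad
S_{RL}=\frac1{D_p}-\frac{\cs\slashed p}{D_p^2},\quad
S_{LR}=\frac1{D_p}-\frac{\slashed p\cs}{D_p^2}.
\label{props}
\ee
Factors of $1/16\pi^2$ are absorbed in $\mm$, $a_s$ and $a_t$. The one-loop
integrals $J_i=\int D_p^{-i}$ and $N_i=\int(p^2D_p^i)^{-1}$ are normalized so
that
\be
J\equiv J_2=\frac{e^{\ep L}}\ep\,,\qquad N_1=-J_1=\frac J{1-\ep}\,,\qquad
N_2=\frac{\ep J}{1-\ep}\,,\qquad J_3=\frac{\ep J}2\,.
\ee
At two loops we need the standard integrals~\cite{dt}
\be
I_{ij}=\int\frac1{k^2D_p^iD_{p+k}^j}
=\frac{\Gamma(i-1+\ep)\,\Gamma(j-1+\ep)\,J^2}
{(1-\ep)(i+j-3+2\ep)\,\Gamma(i)\Gamma(j)\Gamma(\ep)^2}
\label{Iij}
\ee
and $M_{ij}=\int[k^2(p-k)^2D_k^iD_p^j]^{-1}$. For the latter, $M_{i0}=0$ and
\be
M_{02}=\frac{X\,J^2}{2(1-\ep)},\qquad
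M_{11}=\frac{(1-X/2)\,J^2}{(1-\ep)(1-2\ep)},\qquad
X=\frac{\Gamma(1-\ep)\Gamma(1+2\ep)}{\Gamma(1+\ep)}=1+2\zeta_2\ep^2+\dots,
\ee
with $\zeta_2=\pi^2/6$.

Every bare two-loop graph has the form
$(\alpha_0+\alpha_1\ep+\alpha_2\ep^2)J^2$, and its one-loop counterterm graphs
sum to $(\beta_0+\beta_1\ep+\beta_2\ep^2)J/\ep$. The poles are local only if
$\beta_0=-2\alpha_0$, which holds in each case below. After minimal
subtraction the finite part is
\be
\alpha_0L^2+(2\alpha_1+\beta_1)L+\alpha_2+\beta_2\,.
\label{fin}
\ee
Some counterterms are redundant operators. The field redefinitions that
remove them take pure poles into pure poles, and so leave the result
unchanged.

Let $\Gamma_{\mu\nu\dots}$ denote antisymmetrized products of Dirac matrices.
The conventional four-quark evanescent operators~\cite{bw} are
\be
\gamma_\mu\gamma_\nu P_R\otimes\gamma_\mu\gamma_\nu P_L
=(4+4\ep)\,P_R\otimes P_L+E_2\,,\qquad
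\Gamma_{\mu\nu\rho}\otimes\Gamma_{\mu\nu\rho}
=\pm6\,(1+\kappa_\pm\ep)\,\gamma_\mu\otimes\gamma_\mu+E_3\,.
\label{evan}
\ee
The upper sign refers to currents of equal chirality, with $\kappa_+=1/3$
and $\kappa_-=-5/3$. Fierz relations are continued with $\ep$-independent
coefficients and ${\rm Tr}\,1=4$. The scalar operator in Eq.~(\ref{evan}) and
its Fierz transform then have the same top loop. Since
$\gamma_\mu\gamma_\nu\cs\gamma_\mu\gamma_\nu=4(1+\ep-\ep^2)\cs$, closing $E_2$
on $\cs$ gives $-4\ep^2\cs$. The minimal counterterms for the two orderings,
closed on $\cs$, therefore give
\be
\frac{\gamma_\mu\gamma_\nu\otimes\gamma_\mu\gamma_\nu}{4\ep}\to
\frac{1-\ep^2}\ep\,\cs\,,\qquad
\frac{\gamma_\mu\gamma_\nu\otimes\gamma_\nu\gamma_\mu}{4\ep}\to
\frac{1+\ep^2}\ep\,\cs\,.
\label{close}
\ee

Define $F$ by $\langle\bar t_R\gamma_\mu t_R\rangle=iFc_\mu$. A constant
source for $\bar q\gamma_\mu q+\bar t_R\gamma_\mu t_R$ can be rotated away, so
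$\langle\bar q\gamma_\mu q\rangle=-iFc_\mu$. Replacing one current of a singlet
operator by its expectation value gives
\be
\sigma=(C^1_{Qb}-C^1_{tb})F\ \ \text{for } b_R\,,\qquad
\sigma=(C^1_{QQ}-C^1_{Qt})F\ \ \text{for } b_L\,.
\label{direct}
\ee
At one loop $\int S_{RR}=-\int S_{LL}=-i\cs J$, and hence $F=2N_C\mm J$. The SM
self-energy of $b_L$ is $-y^2\int S_{RR}(p)/(p-\ell)^2$. It gives
\be
\sigma_{\rm SM}=a_tN_2\to a_t\,,\qquad
z=\frac2d\,a_tN_1\to a_t\Big(\frac L2+\frac34\Big),
\label{SM}
\ee
where the arrow denotes the finite part.

Higgs tadpoles cancel by the definition of $v$. Each remaining two-loop graph
contains the operator and one gluon or scalar line. We sort the graphs by
whether two, one or none of the external legs end on the operator.

\subsection{Both legs on the operator}

Here we need $F$ at two loops. Shift the momentum of $t_R$ by a further
vector $-e$. Then $F$ is the coefficient of $c\cdot e$ in the vacuum energy.
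For gluons and neutral scalars, we route the momenta of $t_{L,R}$ as
$p\pm u$, with $2u=c+e$. Both $u^2$ and $c\cdot u$ then contain
$\frac12\,c\cdot e$. As in other problems with a constant axial
field~\cite{jk}, the propagator can be written exactly:
\begin{gather}
S_{RR}=-i\slashed U(p,u),\qquad S_{LL}=-i\slashed U(p,-u),\qquad
S_{LR},\,S_{RL}=\frac{D_p-u^2\pm[\slashed u,\slashed p]}{{\cal D}_p}\,,
\nonumber\\
U(p,u)=\frac{(p+u)+(p+u)^2(p-u)}{{\cal D}_p}\,,\qquad
{\cal D}_p=D_p^2+2u^2(p^2-1)-4(p\cdot u)^2+u^4\,.
\end{gather}
We expand in $u$ and average second-order terms over its direction:
\be
U_0=\frac p{D_p},\qquad
U_1=\frac{(2-D_p)\,u+2(p\cdot u)\,p}{D_p^2},\qquad
U_2=\frac{u^2p}d\Big[\frac{4(d-1)}{D_p^3}-\frac{d-2}{D_p^2}\Big].
\ee
Let $l=p+k$, $x=k^2$ and $B_{ij}=\int_pD_p^{-i}D_l^{-j}$. The top loop involves
four integrands,
\[
2U_2(p)\cdot U_0(l),\quad U_1(p)\cdot U_1(l),\quad
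\frac{(D_p-u^2)(D_l-u^2)}{{\cal D}_p{\cal D}_l},\quad
\frac{4(u\cdot p\;u\cdot l-u^2\,p\cdot l)}{{\cal D}_p{\cal D}_l}\,.
\]
Denote their $p$ integrals at second order in $u$ by $u^2P_n/d$,
$n=1,\dots,4$. Using $2p\cdot l=D_p+D_l-2-x$, we find
\begin{align}
P_1&=4(d-1)[B_{21}+J_3-(2+x)B_{31}]-(d-2)[B_{11}+J-(2+x)B_{21}],\nonumber\\
P_2&=[4(d-1)+4x+x^2]B_{22}-4(d-1+x)B_{21}+(d-2)B_{11}+2J,\nonumber\\
P_3&=8(d-1)B_{31}-2(3d-4)B_{21},\qquad
P_4=2(d-1)[(2+x)B_{22}-2B_{21}].
\end{align}
Write $B''=4B_{31}+2B_{22}$ for the second derivative of $B_{11}$ with respect
to $m^2$. Integration by parts, its mass derivative and dimensional analysis
give, respectively,
\be
(x+4)B_{21}=J-(d-3)B_{11},\quad
(x+4)B''=4J_3+4(5-d)B_{21},\quad
xB_{22}=(6-d)B_{21}-B''.
\label{ibp}
\ee
It follows that
\be
P_1-P_2=2(d-2)^2(B_{21}-B_{11}),\qquad P_3+P_4=-2d(d-2)B_{21}\,.
\label{Pred}
\ee
We also need the first-order term of $\int_pU(p,u)\cdot U(l,-u)$, which is
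\be
2\int_pU_1(p)\cdot U_0(l)=u\cdot k\,[(x+4)B_{21}-J-B_{11}]
=-(d-2)\,u\cdot k\,B_{11}\,.
\label{T1}
\ee

\paragraph*{Gluon.}
The vacuum energy is
$-\frac12g_s^2C_FN_C\int{\rm Tr}[\gamma_\mu S(p)\gamma_\mu S(l)]/x$, so that
\be
F_g=-\frac{N_C\mm a_s}d\int_k\frac{(d-2)(P_1+P_2)+d\,P_3-(d-4)P_4}x\,.
\ee
Let $\omega=(3-2\ep)/[(1-\ep)(1+2\ep)]$. Equation~(\ref{Iij}), together with
$\int_kB_{ij}=J_iJ_j$ and $\int_kxB_{22}=2J(J_1-J)$, gives
\be
\int_k\frac{P_1+P_2}x=[4(1-\ep)+8\ep^2\omega]J^2,\quad
\int_k\frac{P_3+P_4}x=-2dJ^2,\quad
\int_k\frac{P_4}x=-2\ep\omega J^2 .
\ee
Therefore
\be
F_g=2N_C\mm a_s\,\frac{2(d-1)(d-2)}d\,J^2 .
\label{Fg}
\ee

\paragraph*{Neutral scalars.}
Put $\varphi=(h+i\chi)/\sqrt2$, $\Delta_h=1/(x+r)$ and $\Delta_\chi=1/x$. To
first order in $c$,
\be
2\langle\varphi\varphi^*\rangle=\Delta_h+\Delta_\chi-4\,k\cdot c\,\Delta_h\Delta_\chi\,,
\qquad 2\langle\varphi\varphi\rangle=\Delta_h-\Delta_\chi\,.
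\ee
The first propagator multiplies ${\rm Tr}[S_{RR}(p)S_{LL}(l)]$, and the second
multiplies the chirality-flipping trace. With Eqs.~(\ref{Pred}) and (\ref{T1}),
\begin{align}
F_n&=\frac{N_C\mm a_t}{2d}\int_k\Big\{(\Delta_h-\Delta_\chi)(P_3+P_4)
-(\Delta_h+\Delta_\chi)(P_1-P_2)-4(d-2)\Delta_hB_{11}\Big\}\nonumber\\
&=N_C\mm a_t\,\frac{d-2}d\,
\Big[(d-4)I^h_{11}+(d-2)I_{11}-2(d-1)I^h_{21}+2I_{21}\Big],
\end{align}
where $I^h_{ij}=\int_k\Delta_hB_{ij}$. The difference $I^h_{21}-I_{21}$ converges
in four dimensions. There $B_{21}=\frac12\int_0^1dz/[1+z(1-z)x]$, and the
difference equals $-\Phi/2$. Integrating the first relation of
Eq.~(\ref{ibp}) with $\Delta_h$ then gives $I^h_{11}$. To the order needed,
\be
I^h_{21}=\frac{1-\ep^2\Phi}{2(1-\ep)}\,J^2,\qquad
I^h_{11}=-\frac{1+r/2-\ep\,r\ln r}{(1-\ep)(1-2\ep)}\,J^2 ,
\ee
and so
\be
F_n=N_C\mm a_t\Big\{-2+\frac{\ep r}2
+\ep^2\Big[r\Big(\frac54-\ln r\Big)+\frac32\Phi\Big]\Big\}J^2 .
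\ee

\paragraph*{Charged scalar.}
The $b_L\phi^+$ loop gives $t_R$ the self-energy
$\frac i2a_t\slashed p\,B_0(p^2)$, where $B_0$ is the massless bubble. This does
not depend on $c$. Inserting it between two factors of $S_{RR}$ from
Eq.~(\ref{props}) gives
\be
F_c=-2N_C\mm a_t\int_p\frac{p^2B_0(p^2)}{D_p^3}=-N_C\mm a_t\,XJ^2 .
\ee

\paragraph*{Renormalization.}
The mass counterterm $\delta m^2/m^2=(\frac32a_t-6a_s)/\ep$ multiplies
$2N_C\mm(1-\ep)J$. The current $\bar t_R\gamma_\mu t_R$ has the
counterterm~\cite{jmt}
\be
\frac{a_t}\ep\Big(\bar t_R\gamma_\mu t_R-\frac12\,\bar q\gamma_\mu q
-N_C\,j^H_\mu\Big),
\ee
where $j^H_\mu$ is the Higgs current, equal to $iv^2c_\mu$ at tree level. Its
one-loop expectation value follows from the scalar vacuum energy
$\frac12\int_k\ln[(x+c^2)(x+c^2+r)-4(k\cdot c)^2]$. This adds
$\mm\,\ep\,r^{1-\ep}J/[(2-\ep)(1-\ep)]$ to $v^2$. In units of $2N_C\mm$, the
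terms of $F$ are then
\begin{align}
a_s:&\quad\alpha=\big(3,-\tfrac72,\tfrac14\big),&
\beta&=(-6,6,0),\nonumber\\
a_t:&\quad\alpha=\big(-\tfrac32,\ \tfrac r4,\
\tfrac{5r}8-\tfrac r2\ln r+\tfrac34\Phi-\zeta_2\big),&
\beta&=\big(3,\ -\tfrac32-\tfrac r4,\ -\tfrac{3r}8+\tfrac r4\ln r\big).
\end{align}
The poles proportional to $r$ cancel. Equation~(\ref{fin}) yields
$F=2N_C\mm{\cal F}$, with ${\cal F}$ as in Eq.~(\ref{calF}).

\paragraph*{Exchange contraction.}
The operators ${\cal O}^{1,8}_{QQ}$ also give the self-energy
$-C^+_{QQ}\gamma_\mu\langle b_L\bar b_L\rangle\gamma_\mu$, in which the closed
$b_L$ line carries the SM self-energy. In units of $a_t\mm C^+_{QQ}$, the bare
graph is $-(d-2)^2M_{02}/d$. The only counterterm graph with a scale follows
from the second rule of Eq.~(\ref{close}). Thus
$\alpha=(-\frac12,\frac14,\frac18-\zeta_2)$ and $\beta=(1,0,1)$, which give
\be
\sigma_1=a_t\mm C^+_{QQ}\Big(-\frac12L^2+\frac12L+\frac98-\zeta_2\Big).
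\ee

\subsection{One leg on the operator}

\paragraph*{Gluon.}
A gluon joining the top loop to the $b$ line requires an octet operator.
Consider ${\cal O}^8_{tb}$, and let
$V_\nu=\slashed l\gamma_\nu+\gamma_\nu\slashed p=(l+p)_\nu+k_\rho\Gamma_{\rho\nu}$.
The part of the top line that is linear in $c$ is
\be
\int_p[S(l)\gamma_\nu S(p)]_{RR}
=-\int_p\Big(\frac{\cs V_\nu}{D_l^2D_p}+\frac{V_\nu\cs}{D_lD_p^2}\Big)
=-2B_{21}\,c_\alpha k_\rho\Gamma_{\alpha\rho\nu}\,,
\label{bubble}
\ee
because the $(l+p)_\nu$ terms cancel under $p\leftrightarrow-l$. The two
attachments to the $b$ line sum to $2g_sC_Fk_\lambda\Gamma_{\nu\lambda\mu}/x$.
The self-energy is therefore $-2ia_s\mm C^8_{tb}\,I_{21}\,c_\alpha{\cal T}_\alpha/d$,
where
\be
{\cal T}_\alpha={\rm Tr}[\gamma_\mu\Gamma_{\alpha\rho\nu}P_L]\,
\Gamma_{\nu\rho\mu}P_R=-12\,\gamma_\alpha P_R+E_\alpha\,.
\label{calT}
\ee
This defines the last evanescent structure, $E_\alpha$. The bare graph is
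$\sigma=24\,a_s\mm C^8_{tb}I_{21}/d$.

The divergent subgraphs are those with a gluon between the two currents.
Their colour-singlet counterterm is
\be
\frac{a_sC^8_{tb}}{2N_C\,\ep}\,(6\,\gamma_\mu\otimes\gamma_\mu+E_3)
=\frac{a_sC^8_{tb}}{2N_C\,\ep}\,
(\Gamma_{\mu\nu\rho}\otimes\Gamma_{\mu\nu\rho}
-6\kappa_+\ep\,\gamma_\mu\otimes\gamma_\mu)\,.
\ee
Closing the top line in the first term on the right produces the same
${\cal T}_\alpha$. Hence $\alpha=3\,(1,\frac32,\frac74)$ and
$\beta=-6\,(1,-\kappa_+,0)$, and
\be
\sigma=3a_s\mm C^8_{tb}\Big[L^2+(3+2\kappa_+)L+\frac74\Big].
\ee
Reversing the top chirality changes the signs of both $c$ and the trace.
Reversing the $b$ chirality changes only the sign in Eq.~(\ref{calT}). Using
$\kappa_-$ for opposite chiralities, we obtain all four ${\cal G}_\pm$ terms. If
the $-12$ in Eq.~(\ref{calT}) is replaced by $-12(1+\eta_1\ep+\eta_2\ep^2)$, the
constant $\frac74$ becomes $\frac74+\frac32\eta_1-\eta_2$.

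\paragraph*{Charged scalar.}
This graph exists only for $b_L$. With $n=p-k$, it is
\be
iy^2C^+\int\frac{S_{RY}(k)\,\gamma_\mu\,S_{YR}(p)\,\slashed n\,\gamma_\mu}{k^2n^2}\,,
\ee
where $Y=R$ for ${\cal O}_{Qt}$ and $Y=L$ for ${\cal O}_{QQ}$. Its mirror image is
equal to it. We insert Eq.~(\ref{props}) and use $2p\cdot n=D_p-D_k+n^2$ and
$2k\cdot n=D_p-D_k-n^2$. In units of $a_t\mm C^+$, the bare contributions to
$\sigma$ are
\begin{align}
R:\quad&-\int\frac1{k^2n^2}\Big[\frac{d\;p\cdot n}{D_k^2D_p}
+\frac{4(1+\ep-\ep^2)}d\,\frac{k\cdot n}{D_kD_p^2}\Big]\nonumber\\
&=\frac d2(M_{11}-N_2J_1)-\frac{2(1+\ep-\ep^2)}d(M_{11}-M_{02}-N_1J),\\
L:\quad&-\int\frac1{k^2n^2}\Big[\frac{(2-d)\,k\cdot n}{D_k^2D_p}
+\frac{(d-2)^2}d\,\frac{p\cdot n}{D_kD_p^2}\Big]\nonumber\\
&=-\frac{d-2}2(M_{11}+N_2J_1)-\frac{(d-2)^2}{2d}(M_{11}-M_{02}+N_1J).
\end{align}

For $Y=R$, the first term contains the $tb$ bubble
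$\int_p p\cdot n/(D_pn^2)$, whose pole is $-(D_k+1)/2\ep$. The second term
diverges at large $k$ with $p$ fixed, and is subtracted by the first rule of
Eq.~(\ref{close}). The counterterm graphs sum to
$-[2(N_1+N_2)+(1-\ep^2)J]/\ep$.

For $Y=L$, only the $tb$ bubbles diverge, and their counterterms give
$(J+N_1)/\ep$. Counterterms closed on a massless line vanish. We therefore have
\begin{align}
R:&\quad\alpha=\big(\tfrac32,\tfrac{21}4,\tfrac{59}8-\zeta_2\big),&
\beta&=(-3,-4,-3),\nonumber\\
L:&\quad\alpha=\big(-1,-\tfrac14,-\tfrac{13}8+2\zeta_2\big),&
\beta&=(2,1,1).
\end{align}
Each of the two mirror graphs contributes
\be
\sigma_2=a_t\mm\Big[C^+_{Qt}\Big(\frac32L^2+\frac{13}2L+\frac{35}8-\zeta_2\Big)
+C^+_{QQ}\Big(-L^2+\frac12L-\frac58+2\zeta_2\Big)\Big].
\ee

\subsection{No leg on the operator}

The gluon graphs of this kind are scaleless. In the others, the operator
corrects the top propagator inside the SM self-energy of $b_L$. Insertions
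$i\lambda_R\cs$ on $t_R$ and $i\lambda_L\cs$ on $t_L$ give
\be
\sigma=a_t\Big(\frac{d-2}d\,J\,\lambda_R+N_2\,\lambda_L\Big)
\to a_t\Big[\Big(\frac L2-\frac14\Big)\lambda_R+\lambda_L\Big].
\label{ins}
\ee

For the direct contractions the two loops are subtracted independently, with
$\lambda_R=2N_C\mm L\,(C^1_{Qt}-2C_{tt})$ and
$\lambda_L=2N_C\mm L\,(C^1_{QQ}-C^1_{Qt})$. The latter is also the one-loop
$\sigma$ of $b_L$, so Eq.~(\ref{master}) adds $-z\lambda_L$. The total is
\be
\sigma_3=a_t\Big(\frac L2-\frac14\Big)(\lambda_R-\lambda_L)
=-a_t\mm N_C\,(C^1_{QQ}-2C^1_{Qt}+2C_{tt})\Big(L^2-\frac L2\Big).
\ee
It vanishes for $\lambda_R=\lambda_L$, as current conservation requires.

The exchange contraction of ${\cal O}_{QQ}$ gives
$\lambda_L=(d-2)\mm C^+_{QQ}J$, and the outer loop is finite. That of
${\cal O}_{tt}$ gives $\lambda_R=-2(d-2)\mm C_{tt}J$, so the bare graph is
$-2(d-2)^2J^2/d$ in units of $a_t\mm C_{tt}$. Subtracting its inner and outer
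loops adds $[4(d-2)/d+2(1+\ep^2)]J/\ep$. Thus $\alpha=(-2,3,-\frac12)$ and
$\beta=(4,-1,\frac32)$, and the two operators together give
\be
\sigma_4=a_t\mm\big[C^+_{QQ}(2L-2)+C_{tt}(-2L^2+5L+1)\big].
\ee

Finally, the exchange contraction of ${\cal O}_{Qt}$ changes the top mass by the
fraction $-d\,\mm C^+_{Qt}J_1\to\mm C^+_{Qt}(4L+2)$. Its insertion in the
propagator has no effect, because $\sigma_{\rm SM}=a_t$ is independent of the
mass. Holding the pole mass fixed, however, changes each of the two Yukawa
vertices by the opposite fraction. Each then contributes
\be
\sigma_5=-a_t\mm C^+_{Qt}(4L+2)\,.
\ee
The sum $\sigma_1+2\sigma_2+\sigma_3+\sigma_4+2\sigma_5$ equals $a_t\mm{\cal H}$.
This completes the derivation of Eqs.~(\ref{gR})--(\ref{calH}).

\subsection{Checks}

In $b\to sZ$ with down-aligned operators, the $s$ leg cannot end on the
operator, and its Yukawa vertex is not shifted. Relative to the SM, that
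amplitude at $L=0$ is then
\be
\frac{\sigma_2+\sigma_4+\sigma_5}{a_t}
=\mm\Big[\Big(\frac{\pi^2}3-\frac{21}8\Big)C^+_{QQ}
+\Big(\frac{19}8-\frac{\pi^2}6\Big)C^+_{Qt}+C_{tt}\Big].
\ee
This agrees with Eq.~(4.6) of Ref.~\cite{hs}, divided by the heavy-top SM
penguin function $m_t^2/8M_W^2$.

For ${\cal O}_{tt}$, Eq.~(\ref{gL}) reads
$\delta g_L^b=a_t\mm C_{tt}(-4L^2+4L+\frac12)$. According to Eqs.~(2.8) and (2.9)
of Ref.~\cite{nll}, evolution from $\mu$ to $m$ generates the Higgs-current
coefficients $C^{(1)}_{Hq}+C^{(3)}_{Hq}=a_t^2(4L^2-2L)C_{tt}$ and
$C_{Hu}=8a_tL\,C_{tt}$. The latter enters Eq.~(\ref{ins}) as
$\lambda_R=-v^2C_{Hu}$. At the scale $m$ this gives
$\delta g_L^b=-\frac12v^2[C^{(1)}_{Hq}+C^{(3)}_{Hq}-\frac14a_tC_{Hu}]$, which
reproduces both logarithms.

The treatment of $\gamma_5$ in ${\cal G}_\pm$ can be tested with
$(\bar b_R\gamma_\mu t_R)(\bar t_R\gamma^\mu b_R)$ and
$(\bar b_Lt_R)(\bar t_Rb_L)$, whose QCD graphs contain no trace. By
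Eqs.~(\ref{Fg}) and (\ref{bubble}), their bare two-loop terms are
$a_s\mm\,2(d-1)[(d-2)s_1+2s_3]J^2/d$, with $(s_1,s_3)=(2-d,6-d)$ and $(1,1)$
respectively. The counterterms have $(\beta_0,\beta_1)=(0,-12)$ and $(-12,6)$,
so the logarithms are $24L$ and $6L^2-2L$. A Fierz transformation relates the
two operators to $6a_s{\cal G}_+-2{\cal F}$ and $3a_s{\cal G}_-+{\cal F}$, whose
logarithms at order $a_s$ are exactly these.

\end{document}
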